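\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Stable pancake singularities in multidimensional aggregation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the first singularity of a large class of solutions of the aggregation equation in $\R^d$, $d\ge2$, with no symmetry assumption. The kernel is $|x|^\alpha/\alpha$ with $2-d\le\alpha<3-d$. This range contains the Newtonian potential in every dimension, and in the plane it contains every exponent $0\le\alpha<1$. We prove that a density which is concentrated enough, and which varies slowly in $d-1$ directions, blows up by collapsing in one direction only. The compression rate is of order $(T-t)^{-1}$, the velocity gradient has rank one up to an error that is integrable in time, and $d-1$ singular values of the deformation gradient stay close to $1$. This behavior is stable under smooth perturbations. It disproves, in this range, the conjecture of Bertozzi, Garnett and Laurent that radially symmetric decreasing solutions describe the local structure of a general blowup. For the Newtonian potential, every nonnegative continuous compactly supported density is a uniform limit of data with a stable singularity of this kind. We also find the limiting profile at a nondegenerate maximum, and we show that a flat maximum concentrates mass on a hypersurface.
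\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape of the singularities of the aggregation equation
\begin{equation}\label{agg}
\partial_t\rho+\dv(\rho v)=0,\qquad v=-\nabla K*\rho,\qquad \nabla K(x)=x|x|^{\alpha-2},
\end{equation}
in $\R^d$, $d\ge 2$. Equations of this type model swarming, granular flow, chemotaxis without diffusion and, in the Newtonian case $\alpha=2-d$, vortex densities and adhesion dynamics; see \cite{BGL} and the references there. For $2-d\le\alpha<2$ smooth solutions blow up in finite time \cite{BCL,BLL}. The local theory in $L^p$ is developed in \cite{BLR,Dong}, and for $\alpha\ge1$ solutions continue uniquely as measures \cite{CDFLS}.

Most of what is known about the singularity itself concerns radial solutions. Huang and Bertozzi \cite{HB,HB2} computed radially decreasing self-similar profiles of the second kind, and Dong \cite{Dong,Dong2} studied radial similarity solutions of the first kind. Bertozzi, Garnett and Laurent \cite{BGL} proved that radially decreasing solutions keep their monotonicity and can be continued past the blowup, with a Dirac mass at the center. They conjectured that these solutions also describe the local behavior of general, non-radial solutions at the blowup time. There are related problems in which radial blowup does survive non-radial perturbations, for example the three dimensional Keller--Segel equation with diffusion \cite{LZ}.

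We show that \eqref{agg} behaves differently when
\begin{equation}\label{range}
2-d\le\alpha<3-d .
\end{equation}
There is an open set of smooth data whose solutions contract in a single direction at the singular time and are hardly deformed in the other $d-1$ directions (Theorems \ref{main} and \ref{stable}). Following the terminology of gravitational collapse \cite{Zel}, we call such a singularity a pancake. The data need not be close to any special solution, and their maximum may be arbitrarily degenerate. Essentially, they must be regular along a family of parallel hyperplanes and have a large compression rate at some point. In the Newtonian case the stable pancake data are dense in the uniform norm, so they accumulate at every radial datum (Theorem \ref{dense}). In that case we also obtain the blowup profile, which is the profile of a forming shock of the Burgers equation across the pancake (Theorem \ref{newton}).

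The closest earlier results concern Newtonian patches, that is, solutions which are multiples of a characteristic function. Bertozzi, Laurent and L\'eger \cite{BLL} found that elliptical patches collapse onto a segment, and observed numerically that other patches collapse onto sets of codimension one. Smooth patch boundaries stay smooth before the collapse \cite{BGLV}. Hmidi and Li \cite{HL} proved that a planar patch which is symmetric about an axis, and is bounded by the graph of a small function, collapses onto segments of that axis. Radial Newtonian solutions that are not decreasing can also form a shock on a whole sphere \cite[Section 4]{BGL}. To our knowledge, no stable blowup mechanism without symmetry had been established for smooth solutions in the range \eqref{range}.

The difficulty is that a thin attracting layer is unstable: it tends to break up along its length at a rate comparable to the rate at which it flattens. We follow a foliation by material surfaces and differentiate only along its leaves. This idea comes from the theory of vortex patches \cite{Chemin} and from the geometric theory of shock formation \cite{Chr,SHLW}. As in \cite{BSV,MRRS}, we take enough derivatives for a time dependent weight to dominate a fixed growth rate. Two further steps are specific to \eqref{agg}. One is a Riccati inequality for the nonlocal compression rate. The other is a comparison principle, which shows that the tangential variation of the Jacobian grows hardly faster than that rate. Together they remove the need for a self-similar profile or for any spectral information.

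Section \ref{general} states and proves the main theorem. Section \ref{sec:stable} shows that its hypotheses are stable and often satisfied. Section \ref{sec:newton} contains the finer results for the Newtonian potential, and Section \ref{sec:conc} lists what remains open. The appendix collects the interpolation inequalities that we use.

\subsection{Mathematical formulation and notation}\label{notation}

We assume \eqref{range} throughout and set
\[
\kappa=d+\alpha-2\in[0,1).
\]
If $\kappa>0$, then $\Delta K=\kappa|x|^{\kappa-d}$. If $\kappa=0$, we multiply $K$ by a constant so that $\Delta K$ is the Dirac mass. We use the following notation.
\begin{itemize}
\item Points are written $x=(y,z)\in\R^{d-1}\times\R$, and the velocity is $v=(V,U)$. The ball of radius $R$ about the origin is $B_R$.
\item $X_t$ is the flow of $v$, so that $\rho(t)=X_t\#\rho_0$. The material derivative is $D=\partial_t+v\cdot\nabla$.
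\item $H=-\nabla v$ is the Hessian of $K*\rho$. Its trace $\theta=\Delta K*\rho\ge0$ is the \emph{compression rate}. We put $\Theta(t)=\norm{\theta(t)}_\infty$ and $\Theta_0=\Theta(0)$.
\item $\norm{\cdot}_q$ is the norm of $L^q(\R^d,dx)$. For a vector or a matrix we take the largest norm of a component.
\end{itemize}

We rely on the standard local theory. For nonnegative $\rho_0\in C_c^\infty$, equation \eqref{agg} has a unique maximal smooth solution on an interval $[0,T)$. Its support stays in the convex hull of the initial support, and $\norm{\rho(t)}_\infty$ is unbounded if $T<\infty$. For $\kappa>0$, existence, uniqueness and continuation are in \cite{BLR,Dong}. Smoothness persists while $\rho$ is bounded, because $\nabla^2K$ is locally integrable and so $\norm{H}_{C^k}\le C\norm{\rho}_{C^k}$. For $\kappa=0$ see \cite{BLL}; higher regularity and continuous dependence follow as in \cite[Chapter 4]{MB}. In that case $\theta=\rho$ and $D\rho=\rho^2$, so that
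\begin{equation}\label{explicit}
\det\nabla X_t=1-t\rho_0,\qquad \rho\circ X_t=\frac{\rho_0}{1-t\rho_0},\qquad T=\frac1{\Theta_0},\qquad \Theta(t)=\frac1{T-t},
\end{equation}
and the solution exists for all negative times. On compact subintervals of $[0,T)$, the derivatives of $v$ and of $X_t-\mathrm{id}$ of every positive order are continuous in time with values in $L^\infty$, and also in $L^{2d}$ when $\kappa=0$.

\subsection{Pancake blowup versus radial blowup}

\begin{definition}\label{def}
A smooth solution with $T<\infty$ has a \emph{pancake singularity} if the $d-1$ largest singular values of $\nabla X_t(a)$ are bounded above and below by positive constants, uniformly in $a\in\R^d$ and $t<T$, while the infimum over $a$ of the smallest one tends to $0$ as $t\to T$.
\end{definition}

For a radially decreasing solution, $\nabla X_t(0)$ is a multiple of the identity with determinant $\rho_0(0)/\norm{\rho(t)}_\infty$. Hence all $d$ singular values tend to zero, and the velocity gradient at the center is isotropic. In a pancake singularity two directions never collapse together, at any point. It is in this sense that such solutions contradict the conjecture of \cite{BGL}.

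\section{General theory of pancake singularities}\label{general}

The goal of this section is the following result.

\begin{theorem}\label{main}
Let $d\ge2$ and $2-d\le\alpha<3-d$. There are an integer $s\ge3$ and numbers $\epsilon\in(0,1]$ and $\delta_0>0$, depending only on $d$ and $\alpha$, with $\epsilon=1$ in the Newtonian case, for which the following holds. Given $A\ge1$ there is $\Theta_*$ such that, if $\rho_0\in C_c^\infty(B_A)$ is nonnegative, $\Theta_0\ge\Theta_*$, and
\begin{gather}
|\partial_y^\gamma\rho_0(y,z)|\le b(z)^\epsilon\rho_0(y,z)^{1-\epsilon}\qquad\text{for }0\le|\gamma|\le s,\label{H1}\\
\int_\R b\,dz\le A,\qquad \norm{\Delta K*(b\one_{B_A})}_\infty\le A\Theta_0\label{H2}
\end{gather}
for some bounded function $b(z)\ge0$, then the solution has a pancake singularity. More precisely, with positive constants $c,C$ depending only on $d$ and $\alpha$:
\begin{enumerate}
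\item[(i)] $T<\infty$ and $c\le(T-t)\Theta(t)\le C$.
\item[(ii)] The images under $X_t$ of the hyperplanes $\{z=\mathrm{const}\}$ are graphs over $\R^{d-1}$ with slope at most $C\Theta_0^{-\delta_0}$. If $\nn$ denotes their unit normal field, then
\[
\norm{\nabla v+\theta\,\nn\otimes\nn}_\infty\le C(T-t)^{-1+\delta_0}.
\]
\item[(iii)] The $d-1$ largest singular values of $\nabla X_t$ differ from $1$ by at most $C\Theta_0^{-\delta_0}$, and $\inf\det\nabla X_t\to0$ as $t\to T$.
\item[(iv)] $X_t$ and its first derivatives in $y$ converge uniformly as $t\to T$. For $0\le t\le T$ the measure $X_t\#\rho_0$ gives mass at most $CAr^{d-1}$ to every ball of radius $r$.
\end{enumerate}
\end{theorem}

\begin{remark}
No bound on derivatives in $z$ is assumed. When $\epsilon=1$, condition \eqref{H1} reads $|\partial_y^\gamma\rho_0|\le b(z)$. When $\epsilon<1$, it also asks $\rho_0$ to be flat where it vanishes, as a high power of a smooth function is. The model datum is $h^{-1}F(y,z/h)$ with $h$ small; see Section \ref{sec:stable}.
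\end{remark}

\begin{remark}
The upper limit in \eqref{range} belongs to the phenomenon. If $\alpha>3-d$, the mass bound in (iv) makes $\Delta K*\rho$ bounded, and then there is no blowup.
\end{remark}

\subsection{Coordinates adapted to the material surfaces}

Write $X_t^{-1}=(Y,m)$ with $Y\in\R^{d-1}$ and $m\in\R$. We call the level sets of $m$ \emph{leaves}. As long as $\partial_zm>0$, they are graphs $z=Z(y,m,t)$ and $(y,m)$ are global coordinates. Set
\[
p=\nabla_yZ,\qquad g=\partial_mZ,\qquad L_i=\partial_{y_i}+p_i\partial_z\quad(1\le i\le d-1).
\]
In the coordinates $(y,m)$, the field $L_i$ is the partial derivative in $y_i$, and $D=\partial_t+V\cdot\nabla_y$. In particular the $L_i$ commute. We write $L^\gamma$ for their products and $L^k$ for the collection of all $L^\gamma$ with $|\gamma|=k$. By the Leibniz rule,
\begin{equation}\label{comm}
DL^\gamma=L^\gamma D-\sum_{0<\gamma'\le\gamma}\binom{\gamma}{\gamma'}(L^{\gamma'}V_j)\,L_jL^{\gamma-\gamma'},
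\end{equation}
where repeated indices are summed.

Let $G_{ij}=L_iY_j$ and $w=\log(\det\nabla X_t)\circ X_t^{-1}$. Changing variables, we find
\begin{equation}\label{jac}
g=e^w\det G,\qquad dx=g\,dy\,dm,\qquad \rho\,dx=\sigma\,dy\,dm,\quad \sigma=\rho_0(Y,m)\det G .
\end{equation}
Since $DY=0$, $Dz=U$ and $p_i=L_iz$, formula \eqref{comm} gives
\begin{equation}\label{evol}
DG_{ik}=-(L_iV_j)G_{jk},\qquad Dp_i=L_iU-(L_iV_j)p_j,\qquad Dw=-\theta,
\end{equation}
where
\begin{equation}\label{Lv}
L_iv=-H(e_i+p_ie_d).
\end{equation}
We put $f=(G-I,p)$ and collect the unknowns in a vector $\Phi$, which we measure in $L^q$:
\[
\Phi=(f,w),\quad q=\infty\quad\text{if }\kappa>0;\qquad\qquad
\Phi=(f,w,u),\quad q=2d\quad\text{if }\kappa=0.
\]
Here $u=\rho/\Theta\in[0,1]$, and by \eqref{explicit}
\begin{equation}\label{ueq}
Du=\Theta(u^2-u).
\end{equation}
Both $f$ and $w$ vanish at $t=0$.

We will need the full spatial gradient of the functions $L^\gamma z$, $|\gamma|\ge1$. It is
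\begin{equation}\label{gradz}
\partial_zL^\gamma z=\frac{L^\gamma g}{g},\qquad \partial_{y_i}L^\gamma z=L^\gamma p_i-p_i\frac{L^\gamma g}{g}.
\end{equation}
Since $\log g=w+\log\det G$, it follows that
\begin{equation}\label{gradz2}
\nabla L^\gamma z=a(f)L^\gamma\Phi+\sum \tilde a(f)\,L^{k_1}\Phi\cdots L^{k_l}\Phi .
\end{equation}
The sum is finite and each of its terms has $l\ge2$, $k_i\ge1$ and $k_1+\dots+k_l=|\gamma|$. The coefficients are smooth near $f=0$, and $a$ does not depend on $\gamma$.

\subsection{The bootstrap assumptions}

We first give a heuristic account, which is not used in the proof. Suppose that the leaves and their densities vary on a length $\ell$. Then the strain along the leaves is of order $\ell^{\kappa-1}$. The singularity itself creates the length $\ell\approx\Theta^{-1}$, because neighboring parts of the layer are due to collapse at different times. In the Newtonian case this improves to $\ell\approx\Theta^{-1/2}$, by the smoothness of $\rho_0$ at its maximum. In both cases $\ell^{\kappa-1}$ is a power of $\Theta$ smaller than $1$, hence is integrable in time if $\Theta\approx(T-t)^{-1}$. Shorter waves are amplified by the instability of the layer, at a rate $O(\Theta)$. Their total amplification is therefore a fixed power of $\Theta$, which is harmless if the datum has enough derivatives.

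We now fix the parameters. If $\kappa>0$, choose $1<\beta_1<\beta_2<\beta_3<2/(2-\kappa)$. If $\kappa=0$, take $(\beta_1,\beta_2,\beta_3)=(0.6,\,0.65,\,0.7)$. In both cases
\begin{equation}\label{param}
\delta_0:=1-(1-\kappa)\beta_3>0,\qquad 0<(2-\kappa)\beta_3-1<\min(1,\beta_1).
\end{equation}
Put $\lambda=\Theta^{\beta_2}$. Until the end of Section \ref{first} we work on an interval $[0,t_1]$, $t_1<T$, on which $\partial_zm>0$ and
\begin{align}
&\norm{f}_\infty\le\eta,\qquad\norm{Lv}_\infty\le\eta\Theta,\tag{B1}\label{B1}\\
&\norm{L\Phi}_\infty\le\Theta^{\beta_1},\tag{B2}\label{B2}\\
&\norm{L^s\Phi}_q\le\lambda^s.\tag{B3}\label{B3}
\end{align}
The small numbers $\eta$ and $\epsilon$ and then the large integer $s$ will be chosen in terms of $d$ and $\alpha$. The threshold $\Theta_*$ is chosen last.

The dependence of constants is important. The letters $c$ and $C$, with or without a numerical index, and the symbol $O(\cdot)$ denote constants that depend only on $d$ and $\alpha$. In particular \emph{they do not depend on $s$, $A$ or $\eta$}. The letters $C_*$ and $\delta>0$ may depend on all these parameters. We will see that $\Theta(t)\ge\Theta_0$, so any quantity $C_*\Theta^{-\delta}$ can be made small by increasing $\Theta_*$. We do this without further comment.

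We take $\eta$ small enough that $\frac12\le\det G\le2$. The vectors $e_i+p_ie_d$ span $\nn^\perp$, and $H$ is symmetric with trace $\theta$. So \eqref{Lv} gives
\begin{equation}\label{rankone}
H=\theta\,\nn\otimes\nn+O(\norm{Lv}_\infty).
\end{equation}
By \eqref{B1}, this implies
\begin{equation}\label{rankone2}
H=\theta\,e_d\otimes e_d+O(\eta\Theta),\qquad\norm{H}_\infty\le C\Theta .
\end{equation}

\subsection{Growth of the compression rate}

In integrals over $x'$ we write $r=x-x'$, and $\overline\varphi$ denotes the mean of a function $\varphi$ on the segment from $x$ to $x'$. For $\kappa>0$ we introduce the linear operator
\begin{equation}\label{Mdef}
\M\varphi(x)=\kappa(d-\kappa)\int|r|^{\kappa-d-2}\,r_d^2\;\overline\varphi\;\rho(x')\,dx' .
\end{equation}
It preserves nonnegativity, and $\M1\le d\,\theta$.

\begin{lemma}\label{riccati}
If $\eta$ is small, then $\Theta$ is Lipschitz on $[0,t_1]$ and
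\begin{equation}\label{ric}
c_0\Theta^2\le\Theta'\le C\Theta^2\quad\text{almost everywhere}.
\end{equation}
If $\kappa>0$, then moreover $D\theta=\M\theta+O(\eta\Theta^2)$.
\end{lemma}

\begin{proof}
For $\kappa=0$ we have $\Theta'=\Theta^2$. Let $\kappa>0$. We differentiate
\[
\theta(X_t(a),t)=\kappa\int|X_t(a)-X_t(a')|^{\kappa-d}\rho_0(a')\,da'
\]
in time and use $v(x)-v(x')=-\overline Hr$. By \eqref{rankone2},
\[
D\theta=\kappa(d-\kappa)\int|r|^{\kappa-d-2}\,(\overline Hr\cdot r)\,\rho(x')\,dx'=\M\theta+O(\eta\Theta^2).
\]
In particular $|D\theta|\le C\Theta^2$. This proves the Lipschitz property and the upper bound.

For the lower bound, note that $\partial_z^2K(r)=|r|^{\kappa-d}\bigl(1-(d-\kappa)r_d^2/|r|^2\bigr)$. Hence $\kappa H_{dd}=\theta-\M1$, and \eqref{rankone2} gives
\begin{equation}\label{M1}
\M1=(1-\kappa)\theta+O(\eta\Theta).
\end{equation}
Fix $x$, and let $\pi$ be the measure $\kappa(d-\kappa)|r|^{\kappa-d-2}r_d^2\,\rho(x')\,dx'$. Its total mass is $\M1(x)$. If $\xi$ lies on the segment from $x$ to $x'$ and $|x-x''|\ge|x-x'|$, then $|\xi-x''|\le2|x-x''|$. Therefore
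\[
\theta(\xi)\ge 2^{-d}d^{-1}\,\pi\bigl(\{x'':|x-x''|\ge|x-x'|\}\bigr).
\]
We average over $\xi$ and integrate against $d\pi(x')$. By the symmetry between $x'$ and $x''$,
\[
\M\theta(x)\ge2^{-d-1}d^{-1}\bigl(\M1(x)\bigr)^2 .
\]
At a point where $\theta=\Theta$, this and \eqref{M1} give $D\theta\ge c_0\Theta^2$ if $\eta$ is small. Following the particle through that point gives the lower bound in \eqref{ric}.
\end{proof}

Put $\Gamma(t)=\exp\int_0^t\Theta$. By \eqref{ric}, for every $\nu>0$,
\begin{equation}\label{ints}
\Gamma\le\Bigl(\frac{\Theta}{\Theta_0}\Bigr)^{1/c_0},\qquad
\int_0^t\Theta^{1-\nu}\le\frac{\Theta_0^{-\nu}}{c_0\nu},\qquad
\int_0^t\Theta^{1+\nu}\le\frac{\Theta(t)^{\nu}}{c_0\nu}.
\end{equation}

The next lemma controls the terms in which a derivative falls on $\rho_0$. It is the only place where $\epsilon$ is chosen.

\begin{lemma}\label{majorant}
Let $\kappa>0$ and let $\epsilon$ be small. For $|\gamma|\le s$ and every $x$,
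\[
\iint|x-x'|^{\kappa-d}\,\bigl|(\partial_y^\gamma\rho_0)(X_t^{-1}x')\bigr|\,dy'\,dm'\le C_*\Theta^{3/2},
\]
where $(y',m')$ are the coordinates of $x'$.
\end{lemma}

\begin{proof}
Write $x=X_t(a)$ and $x'=X_t(a')$, so that $dy'\,dm'\le2\,da'$. By \eqref{rankone2} we have $|x-x'|\ge\Gamma^{-C}|a-a'|$. By \eqref{H1}, H\"older's inequality and \eqref{H2}, the integral is at most
\[
C\,\Theta^{1-\epsilon}\Bigl(\int_{B_A}|x-x'|^{\kappa-d}\,b(a'_d)\,da'\Bigr)^{\epsilon}\le C\,\Theta^{1-\epsilon}\bigl(\Gamma^{C}A\Theta_0\bigr)^\epsilon .
\]
Since $\Theta_0\ge1$, \eqref{ints} gives $\Gamma^C\Theta_0\le\Theta^{C_1}$ with $C_1\ge1$. Take $\epsilon=1/(2C_1)$.
\end{proof}

\subsection{Regularity of the velocity field along the leaves}

We estimate the derivatives $L^kv$ by interpolating between a bound of low order, which comes from the layered structure of the mass, and a bound of very high order.

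\begin{lemma}\label{layer}
Every ball of radius $R$ has mass at most $CAR^{d-1}$. Moreover
\begin{equation}\label{vlow}
\norm v_\infty\le C_*\log\Theta,\qquad |v(x)-v(x')|\le C_*|x-x'|^\kappa\log\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Taking $\gamma=0$ in \eqref{H1} gives $\rho_0\le b$, so $\sigma\le2b(m)$. The mass bound follows from \eqref{jac} and \eqref{H2}. The total mass is at most $C_*$.

Recall that $|\nabla K(r)|\le C|r|^{\kappa-(d-1)}$. Let $\kappa>0$. Summing over dyadic annuli,
\[
\int_{|r|\le R}|\nabla K(r)|\rho(x')\,dx'\le CAR^\kappa,\qquad\int_{|r|\ge R}|\nabla^2K(r)|\rho(x')\,dx'\le CAR^{\kappa-1}.
\]
The first estimate with $R=1$ bounds $v$. To bound $v(x_1)-v(x_2)$, split the integral at the distance $R=2|x_1-x_2|$ from $x_1$ and use both estimates.

Let $\kappa=0$. The region $|r|\le1/\Theta$ contributes at most $C$ to $|v|$, because $\rho\le\Theta$. The region $1/\Theta\le|r|\le1$ contributes at most $CA\log\Theta$, and the rest at most $C_*$.
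\end{proof}

Call a \emph{remainder} any finite sum of terms of the form
\begin{equation}\label{rem}
\tilde a\;L^{k_0}H\;L^{k_1}\Phi\cdots L^{k_l}\Phi,\qquad l\ge1,\quad k_0\ge0,\quad 1\le k_1,\dots,k_l<s,\quad k_0+\dots+k_l=s,
\end{equation}
with $|\tilde a|\le C_*$ and at most $C_*$ terms. When $k_0=0$ we allow $\Theta$ in place of $H$.

\begin{lemma}\label{products}
For $1\le k<s$ we have
\begin{equation}\label{inter}
\norm{L^k\Phi}_{qs/k}\le C_*\Theta^{-\delta}\lambda^k .
\end{equation}
Every remainder has $L^q$ norm at most $C_*\Theta^{-\delta}\bigl(\Theta\lambda^s+\norm{L^sH}_q\bigr)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{GN} of the appendix. It applies because $|L\log g|\le C\lambda$ by \eqref{B2}.

If $q=\infty$, apply \eqref{GN0} to $L\Phi$ with $j=s-1$. By \eqref{B2} and \eqref{B3},
\[
\norm{L^k\Phi}_\infty\le C_*\lambda^k\,\Theta^{-(\beta_2-\beta_1)(s-k)/(s-1)},
\]
which gives \eqref{inter}.

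Now let $q=2d$. The Calder\'on--Zygmund inequality gives $\norm H_q\le C\norm\rho_q\le C_*\Theta$. Since $\dv v\le0$, every function $\varphi$ satisfies
\begin{equation}\label{transport}
\norm{\varphi(t)}_q\le\norm{\varphi(0)}_q+\int_0^t\norm{D\varphi}_q ;
\end{equation}
this also holds for $q=\infty$. By \eqref{evol} and \eqref{ints} we get $\norm\Phi_q\le C_*\log\Theta$. Then \eqref{GN2} and \eqref{B3} give $\norm{L^k\Phi}_q\le C_*\lambda^k\log\Theta$ for $k\le s$. Next, \eqref{GN1} applied to $L\Phi$ with $j=s-1$ gives
\[
\norm{L^k\Phi}_{q(s-1)/(k-1)}\le C_*\lambda^k\,\Theta^{-(\beta_2-\beta_1)/(s-1)}\log\Theta,\qquad1\le k<s .
\]
For $k=1$ this is just \eqref{B2}. Since $q<qs/k\le q(s-1)/(k-1)$, H\"older's inequality yields \eqref{inter}.

In both cases, define $\Lambda\ge\lambda$ by $\Lambda^s=\lambda^s+\norm{L^sH}_q/\Theta$. Lemma \ref{GN} and \eqref{rankone2} give $\norm{L^kH}_{qs/k}\le C_*\Theta\Lambda^k$ for $0\le k\le s$. By H\"older's inequality with the exponents $qs/k_i$, each term \eqref{rem} has $L^q$ norm at most $C_*\Theta^{1-\delta}\Lambda^s$.
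\end{proof}

The point of the next estimate is that its constant does not depend on $s$.

\begin{proposition}\label{top}
We have $\norm{L^sH}_q\le C\Theta\lambda^s$. If $\kappa=0$, then also $\norm{\nabla L^sv}_q\le C\Theta\lambda^s$.
\end{proposition}

\begin{proof}
Fix $\gamma$ with $|\gamma|=s$.

\emph{Case $\kappa>0$.} In the coordinates $(y,m)$,
\begin{equation}\label{Hrep}
H(y,m)=\iint\nabla^2K\bigl(h,\,Z(y,m)-Z(y-h,m')\bigr)\,\sigma(y-h,m')\,dh\,dm' .
\end{equation}
Let $x$ and $x'$ have coordinates $(y,m)$ and $(y-h,m')$. Then $L^\gamma H$ is a sum of integrals
\begin{equation}\label{terms}
\iint\partial_z^l\nabla^2K(r)\prod_{i=1}^l\bigl(L^{\gamma_i}z(x)-L^{\gamma_i}z(x')\bigr)\;L^{\gamma_0}\sigma(x')\,dh\,dm',
\end{equation}
with $\gamma_0+\dots+\gamma_l=\gamma$ and $\gamma_1,\dots,\gamma_l\neq0$. The integrand is at most
\[
C_{l}\,|r|^{\kappa-d}\,|L^{\gamma_0}\sigma(x')|\prod_{i=1}^l\norm{\nabla L^{\gamma_i}z}_\infty,
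\]
where $C_l$ depends only on $d$, $\alpha$ and $l$. At a fixed time $|r|$ is comparable to $|h|+|m-m'|$, so this bound also justifies differentiating under the integral.

By \eqref{gradz2} and \eqref{inter}, $\norm{\nabla L^kz}_\infty\le C_*\Theta^{-\delta}\lambda^k$ for $1\le k<s$, and $\norm{\nabla L^sz}_\infty\le C\lambda^s$. Expand $L^{\gamma_0}\sigma$ using $\sigma=\rho_0(Y,m)\det G$ and $LY=G$. Three kinds of terms appear.
\begin{enumerate}
\item[(a)] All $s$ derivatives fall on a single entry of $G$, or else $l=1$ and $\gamma_1=\gamma$. The number of these terms and their coefficients do not depend on $s$. They carry the factor $\rho_0$, and so they contribute at most $C\Theta\lambda^s$.
\item[(b)] No derivative falls on $\rho_0$, and the derivatives are shared among at least two factors. These terms contribute at most $C_*\Theta^{1-\delta}\lambda^s$.
\item[(c)] The factor $\rho_0$ is differentiated $j\ge1$ times. The other factors then have total order $s-j$. By Lemma \ref{majorant} these terms contribute at most $C_*\lambda^{s-j}\Theta^{3/2}$. This is at most $C_*\Theta^{1/2}\lambda^s$, since $\lambda\ge\Theta$.
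\end{enumerate}
Adding the three contributions proves the claim.

\emph{Case $\kappa=0$.} Let $\tilde\nabla$ be the gradient in the coordinates $(y,m)$. It commutes with $L$, and $\tilde\nabla v=-H\tilde\nabla x$. Apply $L^\gamma$ to this identity and multiply on the right by $(\tilde\nabla x)^{-1}$. We obtain
\[
\nabla L^\gamma v=-L^\gamma H-S,\qquad S=\sum_{0<\gamma'\le\gamma}\binom\gamma{\gamma'}\bigl(L^{\gamma-\gamma'}He_d\bigr)\otimes\nabla L^{\gamma'}z .
\]
By \eqref{gradz2}, $S$ is the sum of $He_d\otimes a(f)L^\gamma\Phi$ and a remainder. The matrix $L^\gamma H$ is symmetric and has trace $\Theta L^\gamma u$. Therefore
\[
|\dv L^\gamma v|+|\curl L^\gamma v|\le\Theta|L^\gamma u|+C|S| .
\]
The Calder\'on--Zygmund inequality bounds the $L^q$ norm of a gradient by those of its divergence and curl. With \eqref{B3} and Lemma \ref{products}, it gives
\[
\norm{\nabla L^sv}_q+\norm{L^sH}_q\le C\Theta\lambda^s+C_*\Theta^{-\delta}\bigl(\Theta\lambda^s+\norm{L^sH}_q\bigr).
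\]
The last term is finite and can be absorbed on the left.
\end{proof}

\begin{proposition}\label{low}
If $s(\beta_3-\beta_2)\ge6$, then
\begin{equation}\label{lowest}
\norm{Lv}_\infty\le\Theta^{1-\delta_0},\qquad\norm{L^2v}_\infty\le\Theta^{(2-\kappa)\beta_3}.
\end{equation}
\end{proposition}

\begin{proof}
If $\kappa>0$, then \eqref{Lv}, Lemma \ref{products} and Proposition \ref{top} give $\norm{L^{s+1}v}_\infty\le C_*\Theta\lambda^s$. If $\kappa=0$, Proposition \ref{top} and Morrey's inequality bound the $C^{1/2}$ seminorm of $L^sv$ by $C_*\Theta\lambda^s$.

Regard $v$ as a function of $y$ on a fixed leaf, and take a ball of radius $R\le1$. In both cases, $v$ differs on this ball from its Taylor polynomial of degree $s$ at the center by at most $C_*\Theta\lambda^sR^s$. By \eqref{vlow}, the oscillation of $v$ on the ball is at most $C_*R^\kappa\log\Theta$. All norms on polynomials of degree $s$ are equivalent, so for $k=1,2$
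\[
\norm{L^kv}_\infty\le C_*R^{-k}\bigl(R^\kappa\log\Theta+\Theta\lambda^sR^s\bigr).
\]
Take $R=\Theta^{-\beta}$ with $\beta=(\beta_2+\beta_3)/2<2$. Then $s(\beta-\beta_2)\ge3\ge1+\beta\kappa$, so $\Theta\lambda^sR^s\le R^\kappa$. Hence
\[
\norm{L^kv}_\infty\le C_*\Theta^{(k-\kappa)\beta}\log\Theta\le\Theta^{(k-\kappa)\beta_3}.\qedhere
\]
\end{proof}

\subsection{First derivatives along the leaves}\label{first}

From now on $s(\beta_3-\beta_2)\ge6$. By \eqref{evol} and \eqref{comm},
\[
|Df|\le C|Lv|,\qquad|DLf|\le C|L^2v|+C|Lv|\,|Lf| .
\]
By \eqref{lowest} and \eqref{ints}, $\int_0^t\norm{Lv}_\infty\le C\Theta_0^{-\delta_0}$. Gronwall's lemma and \eqref{param} now give
\begin{equation}\label{fbound}
\norm f_\infty\le C\Theta_0^{-\delta_0},\qquad\norm{Lf}_\infty\le C\Theta^{(2-\kappa)\beta_3-1}\le\tfrac12\Theta^{\min(1,\beta_1)} .
\end{equation}

The derivative $Lw$ needs more care. It obeys a linear equation with coefficients of size $\Theta$, and Gronwall's lemma would only bound it by an uncontrolled power of $\Theta$.

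\begin{proposition}\label{compare}
If $\eta$ is small, then $\norm{L\Phi}_\infty\le\frac12\Theta^{\beta_1}$.
\end{proposition}

\begin{proof}
By \eqref{fbound}, only $w$ and $u$ remain to be considered.

\emph{Case $\kappa>0$.} We show that $L_iw$ solves the same linear equation as $\theta$, up to small errors. Differentiate the trace of \eqref{Hrep} once. The term containing $L_i\sigma$ is at most $C\Theta\norm{Lf}_\infty+C_*\Theta^{3/2}\le C\Theta^2$, by Lemma \ref{majorant} and \eqref{fbound}. Thus
\[
-L_i\theta=\kappa(d-\kappa)\int|r|^{\kappa-d-2}\,r_d\,\bigl(p_i(x)-p_i(x')\bigr)\rho(x')\,dx'+O(\Theta^2).
\]
By \eqref{gradz} with $L^\gamma=L_i$, together with \eqref{B1} and \eqref{fbound},
\[
p_i(x)-p_i(x')=r\cdot\overline{\nabla p_i}=r_d\,\overline{L_iw}+O\bigl(|r|(\Theta+\eta\norm{Lw}_\infty)\bigr).
\]
Since $DL_iw=-L_i\theta-(L_iV_j)L_jw$, we conclude that
\begin{equation}\label{Lweq}
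|DL_iw-\M L_iw|\le C\eta\Theta\norm{Lw}_\infty+C\Theta^2 .
\end{equation}

Let $\omega=\theta+\sqrt\eta\,\Theta$. Lemma \ref{riccati} and the bound $\M1\le d\,\theta$ give
\[
D\omega-\M\omega\ge-C\eta\Theta^2-d\sqrt\eta\,\Theta\theta\ge-C\sqrt\eta\,\Theta\omega .
\]
Put $B(t)=\eta^{-1}\Gamma(t)^{C_2\sqrt\eta}$ and $\varphi_i^\pm=B\omega\pm L_iw$. Suppose that all the functions $\varphi_i^\pm$ are nonnegative up to some time. On that time interval $\norm{Lw}_\infty\le2B\Theta$. Since $\eta B\ge1$, the right side of \eqref{Lweq} is then at most $C\eta B\Theta^2\le C\sqrt\eta\,\Theta B\omega$. Therefore
\[
D\varphi_i^\pm\ge\M\varphi_i^\pm+(C_2-C)\sqrt\eta\,\Theta B\omega\ge0
\]
if $C_2$ is large. Hence $\varphi_i^\pm\ge\inf\varphi_i^\pm(\cdot,0)\ge\eta^{-1/2}\Theta_0>0$ on the same interval. These functions are continuous in time with values in $L^\infty$, so they stay positive on all of $[0,t_1]$. By \eqref{ints},
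\[
\norm{Lw}_\infty\le2B\Theta\le2\eta^{-1}\Theta^{1+C_2\sqrt\eta/c_0}.
\]
We fix $\eta$ so small that $1+C_2\sqrt\eta/c_0<\beta_1$.

\emph{Case $\kappa=0$.} The function $\Theta_0-\rho_0$ is nonnegative, and $|\partial_{y_i}^2\rho_0|\le A\Theta_0$ by \eqref{H1} and \eqref{H2}. Taylor's formula gives $|\partial_{y_i}\rho_0|^2\le2A\Theta_0(\Theta_0-\rho_0)$. Let $\chi=\rho_0(Y,m)$. Since $t<1/\Theta_0$, we obtain
\[
|L\chi|\le C_*\Theta_0(1-t\chi)^{1/2}.
\]
By \eqref{explicit}, $w=\log(1-t\chi)$, $\rho=\chi/(1-t\chi)$ and $1-t\chi\ge\Theta_0/\Theta$. Therefore
\[
|Lw|+|Lu|=\frac{t\,|L\chi|}{1-t\chi}+\frac{|L\chi|}{\Theta(1-t\chi)^2}\le C_*\Bigl(\frac\Theta{\Theta_0}\Bigr)^{1/2}\le\tfrac12\Theta^{\beta_1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first improve \eqref{B3}. Let $|\gamma|=s$ and apply \eqref{comm} to $\Phi$. The terms of the sum with $|\gamma'|=1$ have total $L^q$ norm at most $C_*\norm{Lv}_\infty\lambda^s\le C_*\Theta^{1-\delta_0}\lambda^s$. By \eqref{Lv}, the terms with $|\gamma'|\ge2$ are remainders.

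By \eqref{evol} and \eqref{Lv}, $Df$ and $Dw$ are linear in $H$, with coefficients that are fixed polynomials in $f$. Together with \eqref{ueq}, this shows that $L^\gamma D\Phi$ is the sum of a remainder and a term bounded by $C|L^\gamma H|+C\Theta|L^\gamma\Phi|$. Lemma \ref{products} and Proposition \ref{top} then give
\[
\norm{DL^\gamma\Phi}_q\le C_3\,\Theta\lambda^s=C_3\,\Theta^{1+\beta_2s},
\]
where $C_3$ does not depend on $s$. At $t=0$ we have $\norm{L^s\Phi}_q\le C_*$, by \eqref{H1} and \eqref{H2}. So by \eqref{transport} and \eqref{ints},
\begin{equation}\label{close}
\norm{L^s\Phi}_q\le C_*+\frac{C_3}{c_0\beta_2s}\,\lambda^s\le\tfrac12\lambda^s,
\end{equation}
provided that $s\ge4C_3/(c_0\beta_2)$. We fix $s\ge3$ satisfying this condition and the one in Proposition \ref{low}.

Next we check the bootstrap assumptions at $t=0$. There $f=0$, $w=0$, and the derivatives of $u$ in $y$ up to order $s$ are at most $A$. Also $Lv=-\nabla K*\partial_y\rho_0$ with $|\partial_y\rho_0|\le b\one_{B_A}$, and the proof of Lemma \ref{layer} gives $\norm{Lv}_\infty\le C_*\log\Theta_0$. Hence \eqref{B1}--\eqref{B3} hold at $t=0$ with their right sides halved. Whenever they hold on $[0,t_1]$, they hold there with their right sides halved, by \eqref{lowest}, \eqref{fbound}, Proposition \ref{compare} and \eqref{close}. The condition $\partial_zm>0$ also persists: $|\nabla m|$ is bounded below on compact time intervals, and $|p|\le C\eta$ forces $\partial_zm\ge\frac12|\nabla m|$. By continuity, all the estimates hold on $[0,T)$.

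We can now read off the conclusions. Inequality \eqref{ric} forces $T<\infty$. Since $\norm{\rho(t)}_\infty\le\Gamma(t)\norm{\rho_0}_\infty$ is unbounded, $\Theta(t)\to\infty$ as $t\to T$. Integrating \eqref{ric} from $t$ to $T$ gives (i). Statement (ii) follows from (i), \eqref{rankone}, \eqref{lowest} and \eqref{fbound}.

To prove (iii), let $\xi(t)=\nabla X_t(a)\xi_0$, so that $\xi'=-H\xi$. Since $\theta\ge0$, \eqref{rankone} gives $|\xi|'\le C\norm{Lv}_\infty|\xi|$. So all singular values are at most $1+C\Theta_0^{-\delta_0}$. If $\xi_0\perp e_d$, then $\xi$ is tangent to a leaf, and therefore
\begin{equation}\label{tang}
|\xi'|\le C\norm{Lv}_\infty|\xi| .
\end{equation}
Thus $|\xi|\ge(1-C\Theta_0^{-\delta_0})|\xi_0|$ on a subspace of dimension $d-1$, which bounds the $d-1$ largest singular values from below. The Jacobian $\det\nabla X_t$ decreases in time, and $\rho\circ X_t=\rho_0/\det\nabla X_t$ is unbounded. So the infimum of the Jacobian tends to zero.

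Finally, $\norm v_\infty$ and $\norm{Lv}_\infty$ are integrable on $[0,T)$. With \eqref{tang}, this gives the convergence in (iv). The mass bound is Lemma \ref{layer}, and for open balls it passes to the limit $t\to T$. \qed

\section{Stability and density of pancake data}\label{sec:stable}

Let $N=1$ in the Newtonian case. Otherwise let $N$ be the least integer with $N\ge s/\epsilon$. Fix a ball $B_R$.

\begin{definition}
A \emph{stable pancake datum} is a function $\varphi^N$, with $0\le\varphi\in C_c^\infty(B_R)$, such that $\tilde\varphi^N$ leads to a pancake singularity for every nonnegative $\tilde\varphi\in C_c^\infty(B_R)$ that is close enough to $\varphi$ in $C^{s+1}$.
\end{definition}

In the Newtonian case this is stability under all small smooth perturbations of the density, supported in $B_R$, that keep it nonnegative. In the other cases the power $N$ only restricts the way in which the density vanishes.

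\begin{theorem}\label{stable}
Let $2-d\le\alpha<3-d$.
\begin{enumerate}
\item[(i)] Let $F=\varphi^N$, where $0\le\varphi\in C_c^\infty(B_R)$ is not identically zero. Then $h^{-1}F(y,z/h)$ is a stable pancake datum for all small $h>0$.
\item[(ii)] If $1\le p<\infty$ and $p\,(d+\alpha-2)<1$, then the stable pancake data are dense in the set of nonnegative functions in $L^p(B_R)$.
\end{enumerate}
\end{theorem}

Both statements come from adding a thin layer to a given density.

\begin{lemma}\label{sheet}
Let $\varphi_1,\varphi_2\in C_c^\infty(\R^d)$ be nonnegative, with $\varphi_2\not\equiv0$, and let $z_1\in\R$. For $0<h,\nu\le1$ put
\[
\varphi_{h,\nu}(y,z)=\varphi_1(y,z)+(\nu/h)^{1/N}\varphi_2\bigl(y,(z-z_1)/h\bigr).
\]
If $\nu h^{\kappa-1}$ is large enough, then Theorem \ref{main} applies to $\rho_0=\varphi^N$ for every nonnegative $\varphi\in C_c^\infty(B_R)$ with $\norm{\varphi-\varphi_{h,\nu}}_{C^s}\le1$.
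\end{lemma}

\begin{proof}
In this proof the constants may depend on $\varphi_1$, $\varphi_2$ and $R$, but not on $h$ or $\nu$. The derivatives of $\varphi$ in $y$ of order at most $s$, including $\varphi$ itself, are bounded by
\[
\psi(z)=C\one_{\{|z|\le R\}}+C(\nu/h)^{1/N}\one_{\{|z-z_1|\le Ch\}} .
\]
If $\kappa>0$, then $N\epsilon\ge s$, and so for $|\gamma|\le s$
\[
|\partial_y^\gamma\varphi^N|\le C\psi^s\varphi^{N-s}\le C\psi^{N\epsilon}\varphi^{N(1-\epsilon)} .
\]
Thus \eqref{H1} holds with $b=C\psi^N$. For $\kappa=0$ this is immediate. We have $\int b\le C$.

For $\kappa>0$ the integral of $|r|^{\kappa-d}$ over a horizontal hyperplane is a constant times $|r_d|^{\kappa-1}$. Hence, for every $A$,
\[
\norm{\Delta K*(b\one_{B_A})}_\infty\le C(1+\nu h^{\kappa-1}),
\]
and the same bound clearly holds for $\kappa=0$. On the other hand $\nu/h\ge\nu h^{\kappa-1}$ is large, so $\rho_0\ge c\nu/h$ on a ball of radius $ch$. This gives $\Theta_0\ge c\nu h^{\kappa-1}$. Therefore \eqref{H2} holds with a fixed $A\ge R$, and $\Theta_0\ge\Theta_*$ once $\nu h^{\kappa-1}$ is large.
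\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For (i), take $\varphi_1=0$, $\varphi_2=\varphi$, $z_1=0$ and $\nu=1$. For (ii), it is enough to approximate $\varphi_1^N$ with $0\le\varphi_1\in C_c^\infty(B_R)$. Take any nonzero $\varphi_2\ge0$ supported in $B_R$, and $z_1=0$. Take $\nu=h^e$ with $1-1/p<e<1-\kappa$. As $h\to0$ we have $\nu h^{\kappa-1}\to\infty$, while
\[
\norm{\varphi_{h,\nu}^N-\varphi_1^N}_p\le C(1+\nu/h)\,h^{1/p}\to0 .\qedhere
\]
\end{proof}

\section{Newtonian potential case}\label{sec:newton}

In this section $\alpha=2-d$. The formulas \eqref{explicit} give the density along particle paths for any datum, but they do not say where the particles are. Theorem \ref{main} supplies that information.

\subsection{The flow map and the profile at the blowup time}

\begin{theorem}\label{newton}
Let $\rho_0$ satisfy the hypotheses of Theorem \ref{main} with $\alpha=2-d$, and let $P$ be the set where $\rho_0$ attains its maximum.
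\begin{enumerate}
\item[(i)] As $t\to T$, the flow $X_t$ converges in $C^1(\R^d)$ to a map $X_T$. The matrix $\nabla X_T$ has rank $d-1$ on $P$ and rank $d$ elsewhere.
\item[(ii)] Every interior point of $P$ has a neighborhood that $X_T$ maps into a $C^1$ graph. So if $P$ has an interior point, a positive mass concentrates on a $C^1$ hypersurface at time $T$. No set of Hausdorff dimension less than $d-1$ receives any mass.
\item[(iii)] Suppose that $P=\{a_*\}$ and that $\nabla^2\rho_0(a_*)$ is negative definite. Let $y_*(t)$ be the $y$ component of $X_t(a_*)$, let $z=\Sigma(y,t)$ be the leaf through $X_t(a_*)$, and let $\tau=T-t$. There is a positive definite quadratic form $Q$ on $\R^{d-1}\times\R$ such that, with $y=y_*(t)+\tau^{1/2}\xi$,
\[
\tau\,\rho\bigl(y,\ \Sigma(y,t)+\tau^{3/2}\zeta,\ t\bigr)\longrightarrow\frac1{1+Q(\xi,\varsigma)}\qquad\text{as }t\to T,
\]
locally uniformly in $(\xi,\zeta)$. Here $\varsigma$ is determined by $\zeta=\int_0^\varsigma\bigl(1+Q(\xi,\varsigma')\bigr)d\varsigma'$.
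\end{enumerate}
\end{theorem}

In case (iii) the singular region has width $\tau^{1/2}$ and thickness $\tau^{3/2}$. At $\xi=0$ the relation between $\zeta$ and $\varsigma$ is the cubic $\zeta=\varsigma+c\varsigma^3$, $c>0$, which describes the formation of a shock in the Burgers equation. By Theorem \ref{stable}(i), case (iii) occurs for an open set of data.

\begin{proof}
By Theorem \ref{main}(iv), only the convergence of the vector $\mathbf w=\nabla X_t\,e_d$ needs to be proved in (i). We have $\nabla m\cdot\mathbf w=1$ and $|\nabla m|\ge1/g$, so $|\nn\cdot\mathbf w|\le g$. Also $\theta g=\rho g=\sigma\le2\Theta_0$. By \eqref{rankone},
\[
|\mathbf w'|=|H\mathbf w|\le2\Theta_0+C\norm{Lv}_\infty,
\]
which is integrable on $[0,T)$. So $\mathbf w$ converges uniformly. The statement on the rank follows from $\det\nabla X_T=1-T\rho_0$ and Theorem \ref{main}(iii).

Let $\Xi_t$ be the map that sends a label $a$ to the coordinates $(y,m)$ of $X_t(a)$. Its last component is $a_d$, and its derivative in the first $d-1$ variables is uniformly close to the identity. By (i), $\Xi_t$ converges in $C^1$ to a $C^1$ diffeomorphism $\Xi_T$ of $\R^d$. Hence $\Xi_t^{-1}$ and $Z(\cdot,\cdot,t)$ converge locally in $C^1$, and $\sigma$ converges locally uniformly. On $\Xi_T(P)$ we have $\partial_mZ=g=0$ at time $T$, by \eqref{jac}. So near an interior point of this set, $Z$ is a $C^1$ function of $y$ alone. This and the mass bound in Theorem \ref{main}(iv) prove (ii).

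For (iii), let $\sigma_*>0$ be the value of $\sigma$ at the point $\Xi_T(a_*)$ at time $T$. Consider the point with coordinates
\[
(y,m)=\Xi_t(a_*)+\tau^{1/2}(\xi,\varsigma/\sigma_*).
\]
Its label is $a=a_*+\tau^{1/2}J(\xi,\varsigma)+o(\tau^{1/2})$, with $J$ a fixed invertible linear map. The function $1/\rho_0-T$ has a nondegenerate minimum, equal to zero, at $a_*$. So by \eqref{explicit},
\[
\frac1\rho=\tau+\Bigl(\frac1{\rho_0(a)}-T\Bigr)=\tau\bigl(1+Q(\xi,\varsigma)+o(1)\bigr),
\]
with $Q$ positive definite. Integrating $\partial_mZ=\sigma/\rho$ from the leaf $\Sigma$, we get
\[
Z(y,m,t)-\Sigma(y,t)=\tau^{3/2}\Bigl(\int_0^\varsigma\bigl(1+Q(\xi,\varsigma')\bigr)d\varsigma'+o(1)\Bigr).
\]
The errors are locally uniform in $(\xi,\varsigma)$. The last integral has derivative at least $1$ in $\varsigma$, so the relation can be inverted, and (iii) follows.
\end{proof}

\subsection{Every datum is a uniform limit of pancake data}

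The data of Theorem \ref{stable} are tall. In the Newtonian case we can instead insert the thin layer shortly before a given solution blows up. Running the equation backward then produces a perturbation that is small in the uniform norm.

\begin{theorem}\label{dense}
Let $\alpha=2-d$. Every nonnegative continuous function with compact support in $B_R$ is a uniform limit of stable pancake data.
\end{theorem}

\begin{proof}
It is enough to approximate a nonzero $\bar\rho_0\ge0$ in $C_c^\infty(B_R)$. Let $\bar\rho$, $\bar X_t$ and $\bar T=1/\max\bar\rho_0$ be its solution, flow and blowup time. Given $0<\varepsilon<1/\bar T$, choose $t_1<\bar T$ with $1/t_1\le1/\bar T+\varepsilon$. Let $\mathcal U$ be the open set where $\bar\rho_0>1/\bar T-\varepsilon$. Fix $e$ with $1-\frac1{2d}<e<1$ and put
\[
\rho_1=\bar\rho(t_1)+k_h,\qquad k_h(y,z)=h^{e-1}\varphi_2\bigl(y,(z-z_1)/h\bigr).
\]
Here $z_1$ and the nonzero function $0\le\varphi_2\in C_c^\infty$ are chosen so that $k_h$ is supported in $\bar X_{t_1}(\mathcal U)$ for all $h\le1$. As $h\to0$, we have $k_h\to0$ in $L^1\cap L^{2d}$. By Lemma \ref{sheet} with $\nu=h^e$, for small $h$ Theorem \ref{main} applies to $\rho_1$ and to all admissible data in a $C^s$ neighborhood of it.

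Solve \eqref{agg} backward from the value $\rho_1$ at time $t_1$, and let $\rho_0$ be the value at time $0$. For $0\le t\le t_1$, let $\Psi_t$ be the backward flow of this solution from time $t_1$ to time $t_1-t$. Let $\bar\Psi_t$ be the corresponding backward flow of $\bar\rho$. We claim that $E(t)=\norm{\Psi_t-\bar\Psi_t}_\infty$ tends to zero as $h\to0$, uniformly in $t$.

Backward flows expand volume. So $\Psi_t\#\bar\rho(t_1)$ and $\bar\Psi_t\#\bar\rho(t_1)$ are bounded in $L^1\cap L^\infty$ independently of $h$, and $\Psi_t\#k_h\to0$ in $L^1\cap L^{2d}$. The velocity induced by $\Psi_t\#k_h$ therefore tends to zero uniformly. The velocities induced by the first two densities differ by at most $CE(1+|\log E|)$. This is the log-Lipschitz estimate for the kernel $\nabla K$ used in Yudovich's uniqueness theorem; see \cite[Chapter 2]{MP}. The velocity of $\bar\rho$ is Lipschitz on $[0,t_1]$. Hence
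\[
E(t)\le C\int_0^tE\,(1+|\log E|)+o(1),
\]
with $C$ independent of $h$, and the claim follows from Osgood's lemma. In particular $\rho_0$ is supported in $B_R$ for small $h$.

By \eqref{explicit},
\[
\rho_0\circ\Psi_{t_1}=\frac{\rho_1}{1+t_1\rho_1},\qquad\bar\rho_0\circ\bar\Psi_{t_1}=\frac{\bar\rho(t_1)}{1+t_1\bar\rho(t_1)} .
\]
These two functions agree outside the support of $k_h$. On that support both lie between $1/\bar T-\varepsilon$ and $1/t_1$. Since $\bar\rho_0$ is Lipschitz, we conclude that $\norm{\rho_0-\bar\rho_0}_\infty\le2\varepsilon+CE(t_1)\le3\varepsilon$ for small $h$.

Finally, let $\tilde\rho_0\ge0$ in $C_c^\infty(B_R)$ be close to $\rho_0$ in $C^{s+1}$. Its solution exists on $[0,t_1]$, is supported in $B_R$, and at time $t_1$ is close to $\rho_1$ in $C^s$. So Theorem \ref{main} applies to it from time $t_1$ on. Composition with the flow map at time $t_1$ changes singular values by bounded factors. Thus $\tilde\rho_0$ leads to a pancake singularity, and $\rho_0$ is a stable pancake datum.
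\end{proof}

\section{Conclusions}\label{sec:conc}

For $2-d\le\alpha<3-d$ we have found a stable mechanism of blowup for the aggregation equation. The solution collapses across a hypersurface, and all the other directions remain essentially undeformed. The radially decreasing solutions of \cite{BGL,HB,HB2} therefore do not give the general local picture in this range. For the Newtonian potential, an arbitrarily small perturbation in the uniform norm turns any solution into one with a stable pancake singularity.

Several questions are not settled here. The density statements hold in weaker topologies than the stability statement, so we have not shown that pancakes are generic among smooth data. When $\alpha>2-d$ we obtain the rate and the geometry of the collapse but not the profile across the pancake, which should solve a one dimensional aggregation equation. For $d\ge3$ and $3-d<\alpha<1$ one expects collapse onto sets of higher codimension, and the scalar comparison in Proposition \ref{compare} has no evident analogue there. Lastly, we have not continued the pancake past the time $T$, when a layer of zero thickness may be present and the instability of the layer is no longer limited by its thickness.

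\appendix

\section{Interpolation along the leaves}

\begin{lemma}\label{GN}
Let $1\le k\le j$ be integers. Then
\begin{equation}\label{GN0}
\norm{L^k\varphi}_\infty\le C_*\norm\varphi_\infty^{1-k/j}\norm{L^j\varphi}_\infty^{k/j}.
\end{equation}
If $1<q<\infty$ and $|L\log g|\le C\lambda$, then
\begin{align}
\norm{L^k\varphi}_{qj/k}&\le C_*\norm\varphi_\infty^{1-k/j}\bigl(\norm{L^j\varphi}_q+\lambda^j\norm\varphi_q\bigr)^{k/j},\label{GN1}\\
\norm{L^k\varphi}_q&\le C_*\bigl(\lambda^{k-j}\norm{L^j\varphi}_q+\lambda^k\norm\varphi_q\bigr).\label{GN2}
\end{align}
Here $C_*$ depends only on $d$, $j$, $q$ and $C$.
\end{lemma}

\begin{proof}
For fixed $m$, the operator $L$ is the gradient in $y\in\R^{d-1}$. Inequality \eqref{GN0} is the Landau--Kolmogorov inequality on each leaf.

Let $\mathcal Q\subset\R^{d-1}$ be a cube of side $1/\lambda$. After scaling, the Gagliardo--Nirenberg inequalities \cite{Nir} on the unit cube give
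\begin{align*}
\int_{\mathcal Q}|L^k\varphi|^{qj/k}\,dy&\le C_*\norm\varphi_\infty^{q(j-k)/k}\int_{\mathcal Q}\bigl(|L^j\varphi|^q+\lambda^{jq}|\varphi|^q\bigr)dy,\\
\int_{\mathcal Q}|L^k\varphi|^{q}\,dy&\le C_*\int_{\mathcal Q}\bigl(\lambda^{(k-j)q}|L^j\varphi|^q+\lambda^{kq}|\varphi|^q\bigr)dy .
\end{align*}
On $\mathcal Q\times\{m\}$ the function $g$ is constant up to a bounded factor, so both inequalities also hold with the measure $g\,dy$. We sum over a tiling of $\R^{d-1}$ by such cubes and integrate in $m$. Since $dx=g\,dy\,dm$, this gives \eqref{GN1} and \eqref{GN2}.
\end{proof}

\end{document}
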